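\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZC}{ZFC^{-}_{count}}
\newcommand{\LMV}{\mathcal{L}_{MV}}

\begin{document}
\title{A Short Proof of the Internal Categoricity of the Generic Multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Toby Meadows has shown that John Steel's multiverse theory, $MV$, has an internally categorical axiomatization, although its usual axioms are not internally categorical. This paper gives a simpler proof. The positive result is derived directly from the axioms, using an induction on formulae and products of set forcings.
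\end{abstract}
\maketitle

The categoricity theorems of Dedekind and Zermelo are stated in second order logic, but much of their content survives without it. \citet{Vaan19} showed that two membership relations on one domain are definably isomorphic, provided that each satisfies $ZFC$ with the other allowed into its schemata. This phenomenon is known as \emph{internal categoricity}.

The theory $MV$ of \citet{Steel} is an unlikely place to find it. That theory describes many worlds, related by forcing, which disagree about the continuum hypothesis. Yet \citet{Meadows} proved that two schemata can be added to $MV$, without changing its theorems, so that the resulting axiomatization $MV^{*}$ is internally categorical. He also proved that the original axiomatization is not.

Most of the work lies in deriving the new schemata from $MV$. The only earlier proof that I know is the one in Meadows's paper, whose key idea he credits to Gabe Goldberg. It represents each countable model of $MV$ as a class generic extension of a world by $Col(\omega,{<}Ord)$, and invokes a lemma of Goldberg to define the worlds in that extension \citep[Theorem 27 and Lemma 38]{MM}. It then uses the pretameness, homogeneity and absorption properties of the collapse, and finishes with Solovay's perfect set argument.

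We shall need none of these. An induction on formulae shows that a single world can evaluate any statement about the multiverse whose parameters it has. So if some set has a given property, the world has a poset whose generic extensions in the multiverse all contain such a set. Forcing with a product of these posets proves Collection. Forcing with two copies of one of them shows that a definable set lies in two mutually generic extensions, and hence in the world itself. The new schemata follow quickly.

Sections \ref{sec:ic} and \ref{sec:mv} recall internal categoricity and $MV$, and the second of them contains the induction. Section \ref{sec:no} gives a short proof of the negative result. Section \ref{sec:yes} proves the main theorem, that $MV^{*}$ is internally categorical and equivalent to $MV$, and does not depend on Section \ref{sec:no}. Section \ref{sec:disc} compares the proofs.

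\section{What does internal categoricity require?}\label{sec:ic}

Let $T$ be a list of axioms and schemata in a language whose only nonlogical symbol is $\in$. The theory $T(\in_0,\in_1)$ consists of a copy of $T$ for $\in_0$ and a copy for $\in_1$, where the formulae substituted into any schema may mention both relations. The two copies share their domain, or their domains if there are several sorts. We call $T$ \emph{internally categorical} if there are formulae, one for each sort, that provably in $T(\in_0,\in_1)$ define an isomorphism from the $\in_0$-structure onto the $\in_1$-structure. This property can depend on the choice of axioms for a theory, as \citet{EL} showed for $PA$ and for set theory.

\section{What does $MV$ say?}\label{sec:mv}

\subsection{Notation and forcing facts}

Posets have a greatest element, and a poset \emph{forces} a statement if that element does. For transitive models of $ZFC$, we write $W\le U$, and call $W$ a \emph{ground} of $U$, if $U=W[g]$ for a $W$-generic filter $g$ on a poset in $W$. By two-step iteration, $\le$ is transitive. Besides the forcing theorem and the product lemma \citep{Jech}, the main theorem uses three standard facts.

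\begin{fact}[Laver, Woodin; see {\citealp[Theorem 12]{FHR}}]\label{f:grounds}
There is a formula ``$x\in\mathsf{W}_r$'' such that, in any model $U$ of $ZFC$, the classes $\mathsf{W}_r^{U}$ for $r\in U$ are exactly the grounds of $U$.
\end{fact}

\begin{fact}[{\citealp[Lemma 15.43]{Jech}; \citealp[Fact 11]{FHR}}]\label{f:between}
If $W\le W'$ and $U$ is a transitive model of $ZFC$ with $W\subseteq U\subseteq W'$, then $W\le U\le W'$.\footnote{We need not know in advance that $U$ is definable in $W'$. The cited proof takes a set of ordinals $A\in U$ coding $\mathcal{P}(\mathbb{B})^{U}$, for $\mathbb{B}$ the Boolean completion of the forcing, and shows that each set of ordinals in $U$ lies in $W[A]$. It involves only absolute computations with sets, and so applies to the classes of the first order theories below.}
\end{fact}

\begin{fact}[essentially {\citealp{Solovay}}]\label{f:mutual}
If $g\times h$ is $W$-generic for $\PP\times\PP$, then $W[g]\cap W[h]=W$.
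\end{fact}

\begin{proof}
Otherwise, working in $W[g\times h]$, take $z\in(W[g]\cap W[h])\setminus W$ of least rank. Then $z\subseteq V_\alpha^{W}$ for some $\alpha$. Write $z=\tau_g=\rho_h$, and let $(p,q)\in g\times h$ force this equation. If $u\in z$, then some $q'\le q$ forces $\check u\in\rho$, so no $p'\le p$ can force $\check u\notin\tau$. Hence $z=\{u\in V^{W}_\alpha\mid p\Vdash\check u\in\tau\}\in W$, a contradiction.
\end{proof}

\subsection{The axioms}

The language $\LMV$ has a sort for sets and a sort for worlds. Only sets occur on the left of $\in$. We use the axioms in the form given by \citet{Meadows}.
\begin{description}
\item[World-extensionality] Worlds with the same members are equal.
\item[World-transitivity] Each world is transitive.
\item[World-ordinals] Any two worlds have the same ordinals.
\item[$ZFC$-worlds] Each axiom of $ZFC$ holds relativized to each world.
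\item[Set-capture] Each set belongs to a world.
\item[Extension] For each world $W$ and poset $\PP\in W$, some world has the form $W[g]$ with $g\subseteq\PP$ generic over $W$.
\item[Refinement] For each world $W$ and $r\in W$, the class $\mathsf{W}_r^{W}$ is a world. That is, grounds of worlds are worlds.
\item[Amalgamation] For any worlds $W_0,W_1$ there is a world $U$ with $W_0\le U$ and $W_1\le U$.
\end{description}

Say that a world $W$ \emph{supports} a formula with parameters if its set parameters belong to $W$ and its world parameters are grounds of $W$. By Set-capture and Amalgamation, every formula is supported by some world. If $W$ supports a formula, so does every world $W'\ge W$.

\subsection{The multiverse from inside a world}

Let $W$ be a world and let $\bar U$ be finitely many grounds of $W$. These are definable in $W$, so $(W,\bar U)$ satisfies $ZFC$ in the language with a unary predicate for each of them. The forcing theorem holds for that language, with the predicates denoting the same classes in the extension.\footnote{The atomic clause is that $p\Vdash U(\tau)$ iff densely many conditions below $p$ force $\tau=\check u$ for some $u\in U$. Using the forcing theorem between worlds $W\le W'$ presupposes no set theory outside them. Names are evaluated in $W'$, and the case of $\in$ and $=$ is an induction in $W'$ that refers to a set-sized piece of the forcing relation of $W$.} For a formula $\theta(\bar x)$ of that language, let $\Diamond\theta(\bar x)$ say that some poset forces $\theta$ of the check names of $\bar x$. Then for $\bar x\in W$,
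\begin{equation}\label{eq:diamond}
(W,\bar U)\models\Diamond\theta(\bar x)\quad\Longleftrightarrow\quad(W',\bar U)\models\theta(\bar x)\text{ for some world }W'\ge W.
\end{equation}
From left to right, use Extension. From right to left, some condition forces $\theta$, and we restrict the poset below it.

\citet{Steel} translates $\LMV$ into the language of set theory by way of $Col(\omega,{<}Ord)$. We shall instead translate one quantifier at a time. The method is that of the mirroring theorem of \citet{Linnebo}, in the form given by \citet[Theorem 1]{HL}, with the forcing modality of \citet{HLoewe} and an extra clause for worlds.

\begin{lem}\label{l:local}
For each formula $\varphi(\bar x,\bar U)$ of $\LMV$ there is a formula $\varphi^{*}(\bar x)$ of set theory, with predicates for $\bar U$, such that $MV$ proves: if $W$ supports $\varphi(\bar x,\bar U)$, then
\[
\varphi(\bar x,\bar U)\quad\Longleftrightarrow\quad(W,\bar U)\models\varphi^{*}(\bar x).
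\]
\end{lem}

\begin{proof}
Leave $x\in y$ and $x=y$ alone, translate $x\in U$ as $U(x)$, and translate $U=U'$ as $\forall z\,(U(z)\leftrightarrow U'(z))$. Let $*$ commute with the connectives, and put
\[
(\exists y\,\varphi)^{*}=\Diamond\,\exists y\,\varphi^{*},\qquad(\exists U\,\varphi)^{*}=\Diamond\,\exists r\,\varphi^{*}[\mathsf{W}_r/U],
\]
where $[\mathsf{W}_r/U]$ replaces each $U(z)$ by $z\in\mathsf{W}_r$. We prove the equivalence by induction on $\varphi$, for all $W$ at once. The atomic and Boolean cases are immediate.

By Set-capture and Amalgamation, $\exists y\,\varphi$ holds iff some world $W'\ge W$ contains a witness. By the induction hypothesis at $W'$, this happens iff some world $W'\ge W$ satisfies $\exists y\,\varphi^{*}$. Now apply \eqref{eq:diamond}.

By Amalgamation and Refinement, $\exists U\,\varphi$ holds iff some world $W'\ge W$ has a ground that is a witness. By Fact \ref{f:grounds} and the induction hypothesis at $W'$, this happens iff some world $W'\ge W$ satisfies $\exists r\,\varphi^{*}[\mathsf{W}_r/U]$. Apply \eqref{eq:diamond} again.
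\end{proof}

From now on we suppress parameters and predicates.

\begin{cor}[$MV$]\label{c:witness}
Suppose that $W$ supports $\varphi(y)$ and that $\exists y\,\varphi(y)$. Then in $W$ some poset $\PP$ forces $\exists y\,\varphi^{*}(y)$. For any such $\PP$, every world $W[g]$ with $g\subseteq\PP$ generic over $W$ contains a set satisfying $\varphi$.
\end{cor}

\begin{proof}
Apply Lemma \ref{l:local} to $\exists y\,\varphi$ at $W$, and then to $\varphi$ at $W[g]$.
\end{proof}

Let $\ZC$ consist of Extensionality, Pairing, Union, Infinity and Choice, the schemata of Separation, Collection and Set Induction, and the statement that every set is countable. \citet{Scambler} uses mirroring to obtain a set theory of this kind from modal axioms. Here Collection will come from a product forcing.

\begin{thm}\label{t:count}
$MV$ proves $\ZC$, even with arbitrary formulae of $\LMV$ in the schemata.
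\end{thm}

\begin{proof}
Extensionality, Pairing, Union, Infinity and Choice are inherited from the worlds, which are transitive and capture any finitely many sets. Each set is countable, by Extension applied to a poset collapsing it. For the schemata, let $W$ support the formula $\varphi$ in question and contain the set $a$.

\emph{Separation.} By Lemma \ref{l:local}, $\{x\in a\mid\varphi(x)\}=\{x\in a\mid W\models\varphi^{*}(x)\}$, which is in $W$.

\emph{Set Induction.} If $\varphi(a)$ holds, then $W$ has an $\in$-minimal element satisfying $\varphi^{*}$. As $W$ is transitive, this is an $\in$-minimal set satisfying $\varphi$.

\emph{Collection.} Suppose $\forall x\in a\,\exists y\,\varphi(x,y)$. By Corollary \ref{c:witness}, we can choose in $W$ a family $\langle\PP_x\mid x\in a\rangle$ such that $\PP_x$ forces $\exists y\,\varphi^{*}(x,y)$. Extension gives a world $W[G]$ with $G$ generic for its finite support product. Each coordinate extension $W[G_x]$ is a ground of $W[G]$. So it is a world, and it contains some $y$ with $\varphi(x,y)$. By Lemma \ref{l:local}, $W[G]\models\forall x\in a\,\exists y\,\varphi^{*}(x,y)$. Collection in $W[G]$ bounds these witnesses by a set $b$, and the same lemma gives $\forall x\in a\,\exists y\in b\,\varphi(x,y)$.
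\end{proof}

\section{Where internal categoricity fails}\label{sec:no}

Following Meadows, we build two multiverses with the same sets, one over a model $M$ and one over an Easton extension of $M$. He uses a further class forcing to show that both arise from collapsing the ordinals. We can skip this by building them from chains.

\begin{lem}\label{l:chain}
Let $M_0\le M_1\le\cdots$ be countable transitive models of $ZFC$, and suppose that each set in $D=\bigcup_nM_n$ is countable in some $M_m$. Then the grounds of the $M_n$ are the worlds of a model of $MV$ with set domain $D$.
\end{lem}

\begin{proof}
Since $\le$ is transitive, only Extension needs an argument. Let $\PP\in U\le M_n$, and take $m\ge n$ such that $\mathcal{P}(\PP)^{U}$ is countable in $M_m$. Then $M_m$ contains a $U$-generic $g\subseteq\PP$, and $U[g]\le M_m$ by Fact \ref{f:between}.
\end{proof}

\begin{thm}[\citealp{Meadows}]\label{t:no}
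If $ZFC$ has a countable transitive model, then $MV(\in_0,\in_1)$ has a model whose two reducts are not elementarily equivalent. So $MV$ is not internally categorical.
\end{thm}

\begin{proof}
Let $M$ be a countable transitive model of $ZFC+GCH$, and let $\langle\alpha_n\mid n<\omega\rangle$ be an increasing sequence of regular cardinals of $M$, cofinal in its ordinals. Easton's product forcing gives a model $M[H]$ of $ZFC$ in which $2^{\kappa}=\kappa^{++}$ for every regular $\kappa$ \citep[Theorem 15.18]{Jech}. It is the union of the set generic extensions $M[H_n]$, where $H_n$ is the part of $H$ on coordinates $\le\alpha_n$. Choose $g_n$ successively, generic for $Col(\omega,\alpha_n)$ over $N_n$, where
\[
N_n=M[H][g_0\times\dots\times g_{n-1}],\qquad M_n=M[H_n][g_0\times\dots\times g_{n-1}].
\]
By the product lemma, both sequences are $\le$-chains. They have the same union $D$, since $M_n\subseteq N_n$ and each element of $N_n$ has a name in some $M[H_m]$. Every ordinal of $M$ is eventually collapsed along each chain, so Lemma \ref{l:chain} yields two models of $MV$ with set domain $D$.

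The first has a world satisfying $GCH$, namely $M$. The second has none. Indeed, set forcing leaves cofinalities and the continuum function unchanged above some cardinal, so each ground of each $N_n$ satisfies $2^{\kappa}=\kappa^{++}$ for all sufficiently large regular $\kappa$.

Both world domains are countably infinite, so we may identify them by a bijection, and let $\in_0$ and $\in_1$ be the two membership relations. The only schema of $MV$ is $ZFC$-worlds, and the formulae substituted into it speak only of sets. Since $\in_0$ and $\in_1$ agree on sets, its mixed instances reduce to ordinary ones.
\end{proof}

\section{Where internal categoricity holds}\label{sec:yes}

Meadows's axiomatization $MV^{*}$ adds the following to $MV$.
\begin{description}
\item[Global-$\ZC$] The sets satisfy $\ZC$.
\item[World-domination] For each formula of $\LMV$ and all values of its set and world parameters: if the class it defines is an inner model of $ZFC$, then that class is contained in a world.
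\end{description}

For a class $N$, write $N_{(\alpha)}=\{x\in N\mid\operatorname{rank}(x)<\alpha\}$. We can express ``$N$ is an inner model of $ZFC$'' by saying that $N$ is transitive, is closed under the G\"odel operations, satisfies Choice, and has $N_{(\alpha)}\in N$ for every ordinal $\alpha$.\footnote{\citet{Meadows} uses almost universality in place of the last clause. In the absence of Power Set, one must then also ask that $N$ satisfy Power Set. Otherwise the class of all sets would qualify, and no world contains it.} Any other correct formalization would serve, as we use only two features of this one: each world is an inner model, and each $N_{(\alpha)}$ of an inner model is a set.

We begin with the sets. The point is that two countable set theories agree about which classes are small enough to be sets.

\begin{thm}[\citealp{Meadows}]\label{t:sets}
$\ZC$ is internally categorical.
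\end{thm}

\begin{proof}
Work in $\ZC(\in_0,\in_1)$, where Replacement, induction and recursion are available for both relations and for mixed formulae. Call a definable class \emph{$i$-small} if it consists of the $\in_i$-members of some set.

We claim that $0$-small and $1$-small classes are the same. Let $\omega^i$, $0^i$ and $S^i$ be the natural numbers, zero and successor of $\in_i$. Define $e$ on $\omega^0$ by the recursion $e(0^0)=0^1$ and $e(S^0n)=S^1e(n)$. Induction on $\omega^0$ shows that $e$ maps into $\omega^1$, and induction on $\omega^1$ shows that it is onto. By countability, a nonempty $1$-small class is a definable image of $\omega^1$. It is therefore a definable image of $\omega^0$, and so is $0$-small by Replacement for $\in_0$. The empty class is small in both senses, and the converse is symmetric.

We may now define $\sigma$ by $\in_0$-recursion:
\[
\sigma(x)\text{ is the set whose $\in_1$-members are the $\sigma(u)$ with }u\in_0x.
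\]
At each step the class of these $\sigma(u)$ is $0$-small, hence $1$-small, so there is exactly one such set.

We show by $\in_0$-induction on $x$ that $\sigma(x)=\sigma(x')$ implies $x=x'$. The $\in_0$-members of $x$ and of $x'$ have the same images under $\sigma$, so by the induction hypothesis they are the same, and Extensionality applies.

We show by $\in_1$-induction that every $y$ is a value of $\sigma$. If each $\in_1$-member of $y$ is a value, then their preimages form a $1$-small class by Replacement for $\in_1$. This class consists of the $\in_0$-members of some $x$, and $\sigma(x)=y$.

So $\sigma$ is a bijection, and its definition gives $u\in_0x\leftrightarrow\sigma(u)\in_1\sigma(x)$.
\end{proof}

\subsection{The two multiverses are isomorphic}

The passage from sets to worlds is Meadows's argument, which is already short.

\begin{thm}[\citealp{Meadows}]\label{t:main}
$MV^{*}$ is internally categorical.
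\end{thm}

\begin{proof}
Work in $MV^{*}(\in_0,\in_1)$, and use the map $\sigma$ of Theorem \ref{t:sets} to identify the two structures on the sets. We then have one universe of sets with two families of inner models, the $0$-worlds and the $1$-worlds. Each of these models is definable in the mixed language from a world parameter, so both copies of World-domination apply to it.

Let $W$ be a $0$-world. World-domination gives a $1$-world $U\supseteq W$, and then a $0$-world $W'\supseteq U$. By Amalgamation we may enlarge $W'$ so that $W\le W'$. Fact \ref{f:between} now gives $W\le U$, so $W$ is a $1$-world by Refinement for $\in_1$. Symmetrically, every $1$-world is a $0$-world.

Undoing the identification and using World-extensionality, we see that the formula
\[
\forall x\,(x\in_0W\leftrightarrow\sigma(x)\in_1U)
\]
defines a bijection $W\mapsto U$ of the world sort. Together with $\sigma$, this is the required isomorphism.
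\end{proof}

\subsection{$MV$ proves the new axioms}

Theorem \ref{t:count} gives Global-$\ZC$. For World-domination, we show that a world contains every set that can be defined from it.

\begin{lem}[$MV$]\label{l:definable}
If $W$ supports $\varphi(y)$ and $z$ is the only set satisfying $\varphi$, then $z\in W$.
\end{lem}

\begin{proof}
Take $\PP\in W$ as in Corollary \ref{c:witness}. Extension gives a world $W[g\times h]$ with $g\times h$ generic for $\PP\times\PP$. Its grounds $W[g]$ and $W[h]$ are worlds, so each contains a set satisfying $\varphi$. Hence $z\in W[g]\cap W[h]$, which is $W$ by Fact \ref{f:mutual}.
\end{proof}

\begin{thm}[Goldberg and Meadows; see \citealp{Meadows}]\label{t:dom}
$MV$ proves World-domination. Thus $MV$ and $MV^{*}$ have the same theorems.
\end{thm}

\begin{proof}
Let $W$ support the definition of the inner model $N$. Every ordinal $\alpha$ lies in $W$, so $W$ also supports the definition of the set $N_{(\alpha)}$. By Lemma \ref{l:definable}, $N_{(\alpha)}\in W$. Since $W$ is transitive and $\alpha$ was arbitrary, $N\subseteq W$.
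\end{proof}

\section{Discussion}\label{sec:disc}

The earlier proof of World-domination shows that the \emph{members} of a countable definable set lie in the ground model, since otherwise that set would have a perfect subset. Results of this type for various forcing extensions are proved by \citet{KL}. In the multiverse we can aim at the set itself, because every set lies in a set generic extension of any given world. Solovay's observation about mutually generic extensions then suffices. The argument also shows that $MV$ proves World-domination for any definable class $N$ all of whose segments $N_{(\alpha)}$ are sets, whether or not it is a model of anything.

The other saving comes from Lemma \ref{l:local}. The representation theorem describes a whole model of $MV$ at once, and to do so it needs a class generic filter constructed outside a countable model. Each instance of a schema concerns only one formula, and for one formula the axioms already supply the generic filters that we need.

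Meadows also extends the negative result to theories with large cardinals and proves that $MV$ is solid and tight. I have not revisited those further results here.

\subsection*{Conclusion}

Theorems \ref{t:main} and \ref{t:dom} show that $MV$ has an internally categorical axiomatization, and Theorem \ref{t:no} shows that the usual one is not such an axiomatization. The proof of the positive result uses only textbook set forcing and the definability of grounds, which is already needed to state the axioms.

\end{document}
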